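\documentclass{article}

\usepackage{float}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hs}{\mathcal{H}_s}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\indicator}{\mathbf{1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{On the optimal order of the moments of the measure\\ of level sets of random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many moments of the measure of a level set of a random field from $\R^D$ to $\R^d$ are guaranteed by
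(i) $C^k$ paths,
(ii) a moment of order $m$ of the $C^k$ norm and
(iii) a bound on the joint density, at one point, of the field and its derivatives up to order $h$.
The threshold is explicit, and it is optimal in every dimension and codimension.
For processes, it improves the theorem of Armentano, Aza\"is, Dalmao, Le\'on and Mordecki.
For Gaussian fields, the moment of order $k$ obtained by Gass and Stecconi and by Ancona and Letendre is replaced by all moments of order less than $k(k+1)/2$.
For smooth fields with integrable $C^k$ norms, a bounded density of the field alone gives all the moments.
Applications include critical points, Berry's random waves and vector valued shot noise.
\end{abstract}

\section{Introduction}
The measure of a level set is one of the basic functionals of a smooth random field.
It counts the crossings of a process, the solutions of a random system of equations or the critical points of a random function, and in other dimensions it is a length or an area.
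Its law is seldom available, and much of what is known about it comes from its moments.

We address two questions:
(i) how many moments follow from the regularity of the paths and a bound on a one-point density, and
(ii) what happens in codimension larger than one, where Rolle's theorem is not available.
Three kinds of results are known.
\begin{itemize}
\item[-] For Gaussian processes, the higher moments were studied through the Kac-Rice formula by Belyaev \cite{belyaev} and Cuzick \cite{cuzick}, among others. See the book \cite{aw}.

\item[-] For general processes, Nualart and Wschebor \cite{nw} gave a criterion based on the regularity of the paths. It was extended by Armentano, Aza\"is, Dalmao, Le\'on and Mordecki \cite{aadlm}. For $C^k$ paths, $\E|X^{(k)}|_\infty^m<\infty$ and a bounded density of $(X(t),\dots,X^{(h)}(t))$, they obtain the moments of order
\begin{equation}\label{eq:old}
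p<\left(k-\frac h2-\frac1{1+h}\right)\left(\frac1m+\frac1{1+h}\right)^{-1}.
\end{equation}
They pass to codimension one by Crofton's formula.

\item[-] In arbitrary codimension, Gass and Stecconi \cite{gs} and Ancona and Letendre \cite{al} proved that the moment of order $k$ is finite for a Gaussian $C^k$ field whose derivatives of orders $0,\dots,k-1$ form a non-degenerate vector at each point. Both papers also treat critical points, for which only three moments were previously known \cite{bmm}. They led to the limit theorems of \cite{agls}. Their hypothesis fails for large $k$ when the field satisfies a linear differential equation, as Berry's random waves do.
\end{itemize}

The present paper answers both questions. For a field from $\R^D$ to $\R^d$, under hypotheses of the same kind as in \cite{aadlm}, the moment of order $p$ is finite as soon as
\begin{equation}\label{eq:new}
p<p_*:=\frac{m\kappa}{m+n},\qquad\text{where}\quad
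\kappa=\sum_{i=0}^h\binom{D-d+i}{i}(k-i),\quad n=d\binom{D+h}{h}.
\end{equation}
The threshold $p_*$ cannot be increased for any value of the parameters.
When $D=d=1$, it is \eqref{eq:old} without the term $-1/(1+h)$.
The choice $h=0$ is allowed in every codimension, so no assumption on the law of the derivatives, other than integrability, is needed.
We do not decide the case $p=p_*$, and we do not claim that the threshold is optimal within the Gaussian class.

In higher dimension we use Yomdin's method: a function is replaced by its Taylor polynomial on small cubes, and the resulting semialgebraic sets are covered \cite{y83,yc}.
Yomdin used it to bound the size of the fibres of a fixed map, on average over the level \cite{y85,yc}.
The device of absorbing a constant by iterating with a small ratio is that of \cite{y87}.
The additional ingredient here is a classification of the points of the level set by $d$ radii of degeneracy. These radii control both the size of each class and its expectation.

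Section \ref{s:one} deals with processes.
The main theorem is proved in section \ref{s:fields} and adapted to critical points in section \ref{s:crit}.
Section \ref{s:examples} contains the fields that show optimality and the Gaussian applications.
Shot noise is considered in section \ref{s:shot}.

\section{Processes from $\R$ to $\R$}\label{s:one}
The idea is the following. A function with $k$ zeros in a short interval is small there, and so are its derivatives.
In \cite{aadlm}, the presence of $\ell$ zeros is used to find one such interval.
In fact there are about $\ell$ of them. Counting them all, and using Markov's inequality in place of a union bound, gains a factor $\ell$.

Let $I$ be a bounded interval, $u\in\R$ and $N_u=\#\{t\in I\colon X(t)=u\}$. Throughout, $|\cdot|$ applied to a set is its Lebesgue measure.

\begin{theorem}\label{t:one}
Let $k\geq2$ and $0\leq h\leq k$ be integers and let $m>0$. Assume that:
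\begin{itemize}
\item[\rm(H1)] $X$ has $C^k$ paths on $I$.
\item[\rm(H2)] $\E|X^{(k)}|_\infty^m\leq D_m<\infty$.
\item[\rm(H3)] For some $A,\epsilon_0>0$ and every $t\in I$, the vector $(X(t),\dots,X^{(h)}(t))$ has a density bounded by $A$ on $(u-\epsilon_0,u+\epsilon_0)\times\R^h$.
\end{itemize}
Then
\[
\P(N_u\geq\ell)\leq C\ell^{-p_*}\quad(\ell\geq1),\qquad
p_*=\left(k-\frac h2\right)\left(\frac1m+\frac1{1+h}\right)^{-1},
\]
where $C$ depends only on $k,h,m,D_m,A,\epsilon_0$ and an upper bound for $|I|$.
In particular, $\E N_u^p<\infty$ for $0<p<p_*$.
\end{theorem}

\begin{remark}[The density bound]
Condition (H3) is implied by the global bound called (H4) in \cite[Th.~2.1]{aadlm}.
That theorem is also stated with a bound near $(u,0,\dots,0)$ only.
For $h=0$ this is our (H3). In general it is not enough, even for \eqref{eq:old}: see Example \ref{ex:local}.
\end{remark}

\begin{remark}[Codimension one]
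Since $C$ is uniform, Theorem \ref{t:one} can replace \cite[Th.~2.1]{aadlm} in the Crofton argument of \cite[Sec.~5]{aadlm}. The range $1\leq p<p_*$ then holds under the hypotheses on directional derivatives made there.
\end{remark}

\begin{lemma}\label{l:rolle}
If $f$ is $C^k$ and has $k$ distinct zeros in an interval $J$, then $|f^{(i)}|\leq|f^{(k)}|_\infty|J|^{k-i}$ on $J$ for $0\leq i\leq k$.
\end{lemma}
\begin{proof}
By Rolle's theorem, each of $f,\dots,f^{(k-1)}$ vanishes somewhere in $J$. Integrate successively, starting from $f^{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Take $u=0$. Here $\kappa=(h+1)(k-h/2)\geq2$. For $\ell\geq2k$, set
\[
a=\lfloor\ell/(2k)\rfloor,\qquad r_j=2^{-j}|I|/a,\qquad B=a^{\kappa/(m+h+1)}.
\]
As $\kappa/(m+h+1)<k$, we have $Br_0^k<\epsilon_0$ for large $\ell$, and it suffices to treat such $\ell$. By (H3), the set
\[
S_j=\{t\in I\colon|X^{(i)}(t)|\leq Br_j^{k-i},\ 0\leq i\leq h\}
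\]
satisfies $\E|S_j|\leq A|I|(2B)^{h+1}r_j^\kappa$.

Suppose that $N_0\geq\ell$ and $|X^{(k)}|_\infty\leq B$.
There are $2a$ disjoint intervals with $k$ zeros each, and at least $a$ of them have length at most $r_0$.
By Lemma \ref{l:rolle}, those with length in $(r_j/2,r_j]$ lie in $S_j$, so there are at most $2|S_j|/r_j$ of them.
Hence $a\leq\sum_{j\geq0}2|S_j|/r_j$. Markov's inequality gives
\[
\P(N_0\geq\ell)\leq D_mB^{-m}+4A(2B)^{h+1}r_0^\kappa
=\left(D_m+2^{h+3}A|I|^\kappa\right)a^{-p_*}.\qedhere
\]
\end{proof}

\section{Random fields from $\R^D$ to $\R^d$}\label{s:fields}
A level set can now be large in several ways. The map
$(r_1^k\sin(t_1/r_1),\dots,r_d^k\sin(t_d/r_d))$
has a bounded $C^k$ norm and about $1/\bar r$ zeros in the unit cube, where $\bar r=r_1\cdots r_d$.
We attach to each zero of an arbitrary map $d$ radii that play the role of the $r_e$.
The zeros with given radii have measure at most about $1/\bar r$ for every path, and at most about $\bar r^{\kappa-1}$ in expectation.
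Their moment of order $p$ is therefore at most about $\bar r^{\kappa-p}$, which is summable over dyadic radii when $p<\kappa$.

Let $1\leq d\leq D$, $s=D-d$ and $T=(0,1)^D$. Other domains are handled by covering them with cubes.
For $f\colon T\to\R^d$, let $\|f\|_k$ be the supremum of $|\partial^\alpha f_l(t)|$ over $t\in T$, $|\alpha|\leq k$ and $l\leq d$.
The \emph{$h$-jet} of $f$ at $t$ is $(\partial^\alpha f(t))_{|\alpha|\leq h}\in\R^n$. For $u\in\R^d$, define
\[
V_u=\Hs(\{t\in T\colon X(t)=u\}),
\]
where $\Hs$ is the Hausdorff measure (the counting measure if $s=0$).
This is a random variable, because the Hausdorff premeasures of the level set in a compact cube, computed with open covers, are upper semicontinuous functions of the path.

\begin{theorem}\label{t:main}
Let $k\geq2$ and $0\leq h\leq k$ be integers, let $m>0$, and let $\kappa,n,p_*$ be given by \eqref{eq:new}. Assume that the random field $X\colon T\to\R^d$ satisfies:
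\begin{itemize}
\item[\rm(H1$'$)] $X$ has $C^k$ paths.
\item[\rm(H2$'$)] $\E\|X\|_k^m<\infty$.
\item[\rm(H3$'$)] For some $A,\epsilon_0>0$ and every $t\in T$, the $h$-jet of $X$ at $t$ has a density bounded by $A$ on $\{v\in\R^d\colon|v-u|<\epsilon_0\}\times\R^{n-d}$.
\end{itemize}
Then, for $0<p<p_*$,
\[
\E V_u^p\leq C\left(1+A+\E\|X-u\|_k^m\right)<\infty,
\]
where $C$ depends only on $D,d,k,h,m,p$.
Conversely, for all $D,d,k,h,m$ as above, there is a field satisfying {\rm(H1$'$)--(H3$'$)} with $\E V_u^p=\infty$ for every $p>p_*$.
\end{theorem}

\begin{remark}[Large $m$]
If $\|X\|_k$ has all its moments, the condition is $p<\kappa$.
For $D=d$ we have $\kappa=(h+1)(k-h/2)$ in every dimension.
For $h=k-1$ we have $\kappa=\binom{k+s+1}{s+2}$.
\end{remark}

\begin{remark}[$h=0$]
If only the density of $X(t)$ is controlled, the condition is $p<km/(m+d)$.
Thus, if the paths are $C^\infty$ and (H2$'$) holds for every $k$ with a fixed $m>0$, then $V_u$ has moments of all orders.
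\end{remark}

The converse is proved in Example \ref{ex:sharp}. The direct part follows by scaling from the next statement.

\begin{proposition}\label{p:unit}
Let $Y\colon T\to\R^d$ have $C^k$ paths, and let $\Omega_0$ be an event on which $\|Y\|_k\leq1$.
Assume that, for some $\epsilon_0>0$, every $t\in T$ and every Borel set $S\subset\{|v|<\epsilon_0\}\times\R^{n-d}$,
\begin{equation}\label{eq:sub}
\P\left(\Omega_0\cap\{(\partial^\alpha Y(t))_{|\alpha|\leq h}\in S\}\right)\leq A|S|.
\end{equation}
Then, for $1\leq p<\kappa$,
\[
\E\left(\Hs(Y^{-1}(0))^p\,\indicator_{\Omega_0}\right)\leq CA,
\]
where $C$ depends only on $D,d,k,h,p$.
\end{proposition}

If \eqref{eq:sub} holds with $h=k$, then it holds with $h=k-1$ and constant $2^nA$, because the derivatives of order $k$ lie in $[-1,1]$ on $\Omega_0$. The value of $\kappa$ is the same in both cases.
So we assume $h\leq k-1$ in the proof of the proposition, and we put $q=\max(h,1)\leq k-1$.
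The letters $C,c$ denote positive constants that depend only on $D,d,k,h$ and on the exponents $p,\epsilon$ when these appear.

\bigskip\noindent{\bf Semialgebraic sets.}
A family of sets $(E_y)$ is semialgebraic if $\{(y,x)\colon x\in E_y\}$ is. A family of maps is semialgebraic if the family of their graphs is.
We use the following standard facts \cite[Ch.~2--4, 6, 7]{vdd}.
\begin{itemize}
\item[\rm(S1)] A set defined by a first order formula in polynomial inequalities is semialgebraic.
\item[\rm(S2)] The number of connected components is bounded in a semialgebraic family.
\item[\rm(S3)] A semialgebraic map has a semialgebraic section over its image.
\item[\rm(S4)] A semialgebraic map on $U\subset\R^N$ is $C^q$ on an open subset of full measure in $U$.
\item[\rm(S5)] Projections do not increase dimension, and a semialgebraic subset of $\R^N$ of positive measure has dimension $N$. The union of a semialgebraic family of sets of dimension at most $b$, indexed by $\R^a$, has dimension at most $a+b$.
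\end{itemize}
For a set $I$ of coordinates, $\pi_I$ is the projection on $\R^I$, with the convention $|\pi_\emptyset E|=1$.
The next two lemmas are known in substance. The first is a form of Vitushkin's bound \cite{yc,fy}, and the second is a weak form of the Yomdin-Gromov parametrization lemma. We prove the versions that we need.

\begin{lemma}\label{l:cover}
Let $(E_y)$ be a semialgebraic family of bounded subsets of $\R^N$. There is $K_0$ such that, for every $y$ and every grid parallel to the axes with sides $\epsilon_1,\dots,\epsilon_N$, the number of closed cells meeting $E_y$ is at most
\[
K_0\sum_{I\subset\{1,\dots,N\}}|\pi_IE_y|\prod_{i\in I}\epsilon_i^{-1}.
\]
\end{lemma}
\begin{proof}
By (S2), the sections of $E=E_y$ by translates of coordinate subspaces have at most $b$ components, with $b$ independent of $y$. This is unaffected by rescaling the axes, so we take $\epsilon_i=1$.

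Consider the grid with vertices $a+\Z^N$. For each cell that meets $E$, choose a face $F$ of minimal dimension that meets $E$, and let $L$ be its affine span.
Then $E\cap F$ lies in the relative interior of $F$. It is therefore open and closed in $E\cap L$, and it contains a component of $E\cap L$.
Distinct faces have disjoint relative interiors, and a face belongs to at most $2^N$ cells. So the number of cells meeting $E$ is at most
\[
2^Nb\sum_I\#\left(\pi_IE\cap(\pi_Ia+\Z^I)\right).
\]
The mean of this quantity over $a\in[0,1]^N$ is $2^Nb\sum_I|\pi_IE|$, so the bound holds for some $a$.
Finally, each cell of that grid meets at most $3^N$ cells of the given one.
\end{proof}

\begin{lemma}\label{l:point}
Let $G_y\colon U_y\to[-1,1]^M$, with $U_y\subset[0,1]^N$, be a semialgebraic family of maps, and let $\eta>0$. There is $\lambda_0$ with the following property.
Whenever $|U_y|>\eta$, the set $U_y$ has an interior point near which $G_y$ is $C^q$ and at which its derivatives of order at most $q$ are bounded by $\lambda_0$.
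\end{lemma}
\begin{proof}
The interior points near which $G_y$ is $C^q$ form a semialgebraic family of open sets $U_y'$, of full measure in $U_y$.
Let $g$ be a derivative of order $i<q$ of a component of $G_y$, let $1\leq l\leq N$ and let $L\geq1$. By (S2), the set
\[
\{x\in U_y'\colon|g(x)|\leq L^i,\ |\partial_lg(x)|>L^{i+1}\}
\]
meets each line parallel to the $l$-th axis in at most $b$ intervals, with $b$ independent of $y$ and $L$.
On each of them $g$ is monotone, so each has length at most $2/L$. The set thus has measure at most $2b/L$.
There are finitely many choices of $g$ and $l$. For $L$ large, independently of $y$, the union of these sets has measure less than $\eta$.
At a point of $U_y'$ outside this union, the derivatives of order $i\leq q$ are bounded by $L^i$, by induction on $i$.
\end{proof}

\bigskip\noindent{\bf Radii of degeneracy.}
Let $\J$ be the space of polynomial maps $\xi\colon\R^D\to\R^d$ of degree at most $q$ with $\xi(0)=0$.
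Its coordinates are the numbers $\partial^\alpha\xi_l(0)$, $1\leq|\alpha|\leq q$, and we call $|\alpha|$ the order of the coordinate.
We write $\jet f(t)$ for the Taylor polynomial of degree $q$ of $f(t+\cdot)-f(t)$ at $0$.
For $r>0$, consider the box
\[
R_r=\{\xi\in\J\colon|\partial^\alpha\xi_l(0)|\leq r^{k-|\alpha|}\text{ for all }\alpha,l\}.
\]
For $1\leq e\leq d$, let $\Sigma_e$ be the set of $\xi\in\J$ with the following property. For some splitting of the $D$ coordinates into two groups $(x,y)\in\R^{s+e}\times\R^{d-e}$, and some polynomial map $\phi$ of degree at most $q$ with $\phi(0)=0$,
\[
\xi(x,\phi(x))=O(|x|^{q+1}).
\]
That is, $\xi$ vanishes to order $q$ on a manifold whose dimension exceeds the expected one by $e$.
The sets $\Sigma_e$ are semialgebraic and invariant under $\xi\mapsto a\,\xi(r\,\cdot)$ for $a,r>0$. They satisfy $\Sigma_1\supset\dots\supset\Sigma_d=\{0\}$.

Call \emph{dyadic} the numbers $1,\frac12,\frac14,\dots$ For $\|f\|_k\leq1$, define
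\[
\rho_e(t)=\inf\{r\text{ dyadic}\colon\jet f(t)\in\Sigma_e+R_r\}.
\]
Then $0\leq\rho_1\leq\dots\leq\rho_d\leq1$.
Let $\sigma_1(t)\leq\dots\leq\sigma_d(t)$ be the singular values of $f'(t)$, and let $\Delta(t)$ be their product.
The linear part of an element of $\Sigma_e$ has rank at most $d-e$. Hence
\begin{equation}\label{eq:sing}
\sigma_e(t)\leq D\,\rho_e(t)^{k-1}.
\end{equation}
In particular, the zeros of $f$ with $\Delta>0$ are partitioned into the classes
\[
Z(\mathbf r,\sigma)=\{t\in T\colon f(t)=0,\ \ \rho_e(t)=r_e\text{ for all }e,\ \ \sigma/2<\sigma_1(t)/D\leq\sigma\},
\]
where $\sigma$ and $r_1\leq\dots\leq r_d$ are dyadic. As above, we write $\bar r=r_1\cdots r_d$.

\bigskip\noindent{\bf The size of a class.}
The next lemma says that, at scales smaller than $\rho_e$, the zero set behaves like a set of dimension at most $s+e-1$. It is essential that $K$ does not depend on $\theta$.

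\begin{lemma}\label{l:step}
There is $K\geq1$ such that, for every $\theta\in\{\frac12,\frac13,\frac14,\dots\}$, there is $\Lambda\geq1$ with the following property.
If $\|f\|_k\leq1$, $1\leq e\leq d$ and $Q=t_0+r[0,1]^D\subset\overline T$, then the set
\begin{equation}\label{eq:set}
\{t\in Q\cap T\colon f(t)=0,\ \jet f(t)\notin\Sigma_e+R_{\Lambda r}\}
\end{equation}
meets at most $K\theta^{-(s+e-1)}$ of the $\theta^{-D}$ cubes of side $\theta r$ into which $Q$ divides.
\end{lemma}
\begin{proof}
Let $g(z)=r^{-k}f(t_0+rz)$, and let $P$ be its Taylor polynomial of degree $k-1$ at the centre of $[0,1]^D$.
The derivatives of $g$ of order $k$ are bounded by $1$. So the components of $g-P$ and their derivatives up to order $k-1$ are bounded on the cube by a constant $c_0\geq1$.
Consider the sets
\[
E_{P,\lambda}=\{z\in[0,1]^D\colon P(z)\in[-c_0,c_0]^d,\ \jet P(z)\notin\Sigma_e+R_\lambda\}.
\]
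They form a semialgebraic family, indexed by all polynomial maps $P$ of degree less than $k$ and all $\lambda\geq1$.
Put $\Lambda=\lambda+c_0$, so that $R_\lambda+c_0R_1\subset R_\Lambda$.
The condition $\jet g(z)\in\Sigma_e+R_\Lambda$ is equivalent to $\jet f(t_0+rz)\in\Sigma_e+R_{\Lambda r}$. Therefore the set \eqref{eq:set} is contained in $t_0+rE_{P,\lambda}$.

We claim that $\lambda$ can be chosen, independently of $P$, so that
\begin{equation}\label{eq:thin}
|\pi_IE_{P,\lambda}|\leq\theta^D\quad\text{whenever }\#I=s+e.
\end{equation}
Fix $I$ and write $z=(x,y)$ with $x=\pi_Iz$.
By (S3), there are maps $\psi$ on $\pi_IE_{P,\lambda}$, forming a semialgebraic family in $(P,\lambda)$, such that $(x,\psi(x))\in E_{P,\lambda}$.
Put $G(x)=P(x,\psi(x))$, and apply Lemma \ref{l:point} to $(\psi,G/c_0)$ with $\eta=\theta^D$.
We get $\lambda_0\geq1$, independent of both $P$ and $\lambda$, with the following property.
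If \eqref{eq:thin} fails for $I$, there is $x_0$ near which $\psi$ and $G$ are $C^q$, and at which their derivatives of order at most $q$ are bounded by $\lambda_0$.

Put $z_0=(x_0,\psi(x_0))$, $\phi=\jet\psi(x_0)$ and $\gamma=\jet G(x_0)$. By the chain rule,
\begin{equation}\label{eq:chain}
\jet P(z_0)(x,\phi(x))=\gamma(x)+O(|x|^{q+1}).
\end{equation}
Regard $\gamma$ as an element of $\J$ that does not depend on $y$. Then $\jet P(z_0)-\gamma\in\Sigma_e$, and $\gamma\in R_{\lambda_0}$ because $q\leq k-1$.
If $\lambda\geq\lambda_0$, this contradicts $z_0\in E_{P,\lambda}$. There are finitely many $I$ and $e$, so the claim follows.

Since $E_{P,\lambda}\subset[0,1]^D$, the bound \eqref{eq:thin} also holds for $\#I>s+e$.
Apply Lemma \ref{l:cover} with all sides equal to $\theta$.
The terms with $\#I\geq s+e$ are at most $1$, and the others are at most $\theta^{-(s+e-1)}$.
The constant $K_0$ depends on the family only, and not on $\lambda$ or $\theta$.
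\end{proof}

\begin{lemma}\label{l:size}
For every $\epsilon>0$ and every $f$ with $\|f\|_k\leq1$,
\[
\Hs(Z(\mathbf r,\sigma))\leq C\sigma^{-\epsilon}\,\bar r^{\,-1}.
\]
\end{lemma}
\begin{proof}
Write $Z=Z(\mathbf r,\sigma)$. Fix $\theta$ with $K\leq\theta^{-\epsilon}$, and the corresponding $\Lambda$.
For $i\geq0$, let $e(i)$ be the number of indices $e$ such that $\Lambda\theta^i>r_e/2$.
Since the $r_e$ are ordered, these indices are $1,\dots,e(i)$.
If $e(i)<d$ and $e=e(i)+1$, then $\Lambda\theta^i\leq r_e/2$, so $\jet f\notin\Sigma_e+R_{\Lambda\theta^i}$ on $Z$.
By Lemma \ref{l:step}, the part of $Z$ in a cube of side $\theta^i$ is covered by at most $K\theta^{-s-e(i)}$ cubes of side $\theta^{i+1}$. This is trivially true if $e(i)=d$. Moreover,
\[
\prod_{i\geq0}\theta^{-e(i)}=\prod_{e=1}^d\theta^{-\#\{i\geq0\colon\Lambda\theta^i>r_e/2\}}\leq\prod_{e=1}^d\frac{2\Lambda}{\theta r_e}.
\]
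Hence, for every $N$, the set $Z$ is covered by at most $C\delta^{-s-\epsilon}\bar r^{\,-1}$ cubes of side $\delta=\theta^N$.

Take the smallest $N$ with $\delta\leq c\sigma$, where $c$ is a small constant. Let $Q$ be one of the cubes, and let $t_0,t,t'\in Z\cap Q$.
From $f(t)=f(t')$ and $\|f\|_2\leq1$ we get
\[
|f'(t_0)(t-t')|\leq C\delta|t-t'|.
\]
Since $\sigma_1(t_0)\geq\sigma/2$, the component of $t-t'$ orthogonal to $\ker f'(t_0)$ has norm at most $|t-t'|/2$ if $c$ is small enough.
So the orthogonal projection on this kernel, which has dimension $s$, is injective on $Z\cap Q$ with a $2$-Lipschitz inverse.
Thus $\Hs(Z\cap Q)\leq C\delta^s$. Sum over the cubes and use $\delta\geq c\theta\sigma$.
\end{proof}

\bigskip\noindent{\bf The expectation of a class.}
We first bound the volume of the set of jets with given radii.

\begin{lemma}\label{l:volume}
Let $h\geq1$ and $0<r_1\leq\dots\leq r_d\leq1$. The set $R_1\cap\bigcap_{e}(\Sigma_e+R_{r_e})$ is contained in an open set $O_{\mathbf r}\subset\J$ with $|O_{\mathbf r}|\leq C\bar r^{\,\kappa-k}$.
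\end{lemma}
\begin{proof}
Here $q=h$. Put $b_i=\binom{s+i}{i}$, the number of monomials of degree $i$ in $s+1$ variables. Then $\kappa-k=\sum_{i=1}^hb_i(k-i)$.

\emph{Codimension.} For $1\leq i\leq h$, let $\Sigma_e^{(i)}$ be the projection of $\Sigma_e$ on the coordinates of order at most $i$. We claim that, in the space of these coordinates,
\begin{equation}\label{eq:codim}
\operatorname{codim}\Sigma_e^{(i)}\geq e(b_1+\dots+b_i).
\end{equation}
Let $\mu\geq b_1+\dots+b_i$ be the number of monomials of degree $1,\dots,i$ in $s+e$ variables.
For fixed $\phi$, the relation $\xi(x,\phi(x))=O(|x|^{i+1})$ imposes $d\mu$ linear conditions on $\xi$. They are independent, as one sees by taking $\xi$ independent of $y$.
Only $(d-e)\mu$ coefficients of $\phi$ are involved. By (S5), the codimension is at least $e\mu$.

\emph{Two scales.} Let $0<r'\leq r$, $\xi_0\in\J$ and $E=\Sigma_e\cap(\xi_0+2R_r)$. We claim that $E$ is covered by translates of $R_{r'}$ of total volume at most
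\begin{equation}\label{eq:two}
C\,(r'/r)^{e(\kappa-k)}\,|R_r|.
\end{equation}
Apply Lemma \ref{l:cover} to a grid of translates of $R_{r'}$. The term indexed by $I$, multiplied by $|R_{r'}|$, is at most $C(r'/r)^w|R_r|$, where $w$ is the sum of $k-|\alpha|$ over the coordinates outside $I$.
This term vanishes unless $|\pi_I\Sigma_e|>0$. In that case, by (S5), $I$ contains at most $\dim\Sigma_e^{(i)}$ coordinates of order at most $i$.
By \eqref{eq:codim}, the number $c_i$ of coordinates of order at most $i$ outside $I$ is then at least $e(b_1+\dots+b_i)$. Since $h\leq k-1$,
\[
w=(k-h-1)c_h+\sum_{i=1}^hc_i\geq e\sum_{i=1}^hb_i(k-i),
\]
which proves \eqref{eq:two}.

\emph{All scales.} Put $r_{d+1}=1$, $\Gamma_{d+1}=R_1$ and $\Gamma_e=\Gamma_{e+1}\cap(\Sigma_e+R_{r_e})$.
Suppose that $\Gamma_{e+1}$ is covered by translates of $R_{r_{e+1}}$ of total volume $v_{e+1}$.
The part of $\Gamma_e$ in one of them, say $\xi_0+R_{r_{e+1}}$, is contained in
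\[
\left(\Sigma_e\cap(\xi_0+2R_{r_{e+1}})\right)+R_{r_e}.
\]
By \eqref{eq:two}, $\Gamma_e$ is covered by translates of $R_{r_e}$ of total volume $v_e\leq C(r_e/r_{e+1})^{e(\kappa-k)}v_{e+1}$.
As $\prod_e(r_e/r_{e+1})^e=\bar r$, we get $v_1\leq C\bar r^{\,\kappa-k}$. Enlarging the boxes slightly gives $O_{\mathbf r}$.
\end{proof}

From now on, $\Delta$ and $Z(\mathbf r,\sigma)$ refer to the path $f=Y$.
The next lemma is an occupation time argument. Part (a) is a version of the Bulinskaya-type lemma of Armentano, Aza\"is and Le\'on \cite{aal}.

\begin{lemma}\label{l:first}
Assume the hypotheses of Proposition \ref{p:unit}.
\begin{itemize}
\item[\rm(a)] Almost surely on $\Omega_0$, $\Hs(\{Y=0,\ \Delta=0\})=0$.
\item[\rm(b)] For each $\mathbf r$ there is a random variable $L_{\mathbf r}\geq0$ such that $\E(L_{\mathbf r}\indicator_{\Omega_0})\leq CA\bar r^{\,\kappa-k}$ and, on $\Omega_0$, for every $\sigma$,
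\[
\Hs(Z(\mathbf r,\sigma))\leq C\min(\sigma,\bar r^{\,k-1})\,L_{\mathbf r}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Fix a compact set $T'\subset T$ and a small $\delta>0$. On $\Omega_0$, let $t_1,\dots,t_M$ be a maximal $2\delta$-separated subset of $\{Y=0,\Delta=0\}\cap T'$.
The kernel of $Y'(t_i)$ contains a subspace of dimension $s+1$. Consider the points $t_i+v+w$, with $v$ in this subspace, $w$ orthogonal to it, $|v|<\delta/2$ and $|w|<\delta^2/2$.
For different $i$ they form disjoint sets, each of volume $c\delta^{s+2d-1}$, on which $|Y|\leq C\delta^2$. Hence
\[
M\delta^s\leq\Xi_\delta:=C\delta^{1-2d}\,|\{t\in T\colon|Y(t)|\leq C\delta^2\}|.
\]
On $\Omega_0$ the derivatives are bounded by $1$, so \eqref{eq:sub} gives $\E(\Xi_\delta\indicator_{\Omega_0})\leq CA\delta$ for small $\delta$.
By Fatou's lemma, $\liminf_i\Xi_{1/i}=0$ almost surely on $\Omega_0$.
The $M$ closed balls of radius $2\delta$ centred at the $t_i$ cover $\{Y=0,\Delta=0\}\cap T'$, so this set is $\Hs$-null. Let $T'$ increase to $T$.

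(b) Let $O=O_{\mathbf r}$ if $h\geq1$. If $h=0$, in which case $\kappa=k$, let $O=\J$. Define
\[
L_{\mathbf r}=\liminf_{i\to\infty}\ (i/2)^d\,\left|\{t\in T\colon Y(t)\in[-1/i,1/i]^d,\ \jet Y(t)\in O\}\right|.
\]
The bound on its expectation follows from Fatou's lemma, \eqref{eq:sub} and Lemma \ref{l:volume}.

Let $\chi\colon T\to[0,1]$ be continuous, with compact support in the open set $U=\{\Delta>0,\ \jet Y\in O\}$.
By the co-area formula, the image of the measure $\chi(t)dt$ under $Y$ has density $v\mapsto\int_{\{Y=v\}}\chi\Delta^{-1}d\Hs$.
By the implicit function theorem, this density is continuous. So $L_{\mathbf r}$ is at least its value at $0$. Letting $\chi$ increase to $\indicator_U$, we obtain
\[
L_{\mathbf r}\geq\int_{U\cap\{Y=0\}}\Delta^{-1}\,d\Hs.
\]
On $\Omega_0$ we have $Z(\mathbf r,\sigma)\subset U\cap\{Y=0\}$. On this class, $\Delta\leq C\sigma$ by definition, and $\Delta\leq C\bar r^{\,k-1}$ by \eqref{eq:sing}.
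\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unit}]
Choose $\tau\in(0,1)$ with $\tau(k-1)<\kappa-p$, and then $\epsilon>0$ with $\epsilon(p-1)<\tau$.
By Lemmas \ref{l:size} and \ref{l:first}, almost surely on $\Omega_0$,
\[
\Hs(Y^{-1}(0))\leq C\sum_{\mathbf r,\sigma}M_{\mathbf r,\sigma},\qquad
M_{\mathbf r,\sigma}=\min\left(\sigma^{-\epsilon}\bar r^{\,-1},\ \sigma^\tau\bar r^{\,(1-\tau)(k-1)}L_{\mathbf r}\right).
\]
Use the first term of the minimum $p-1$ times and the second once. This gives
\[
\E\left(M_{\mathbf r,\sigma}^p\indicator_{\Omega_0}\right)\leq CA\,\sigma^{\tau-\epsilon(p-1)}\,\bar r^{\,\kappa-p-\tau(k-1)}.
\]
Both exponents are positive, so the $p$-th roots of these bounds are summable over dyadic $\sigma,r_1,\dots,r_d$. Minkowski's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, direct part]
Choose $p_0\in[1,\kappa)$ with $p<p_0m/(m+n)$. For $B\geq1$, let $Y=(X-u)/B$ and $\Omega_0=\{\|Y\|_k\leq1\}$.
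Then \eqref{eq:sub} holds with $AB^n$ and $\epsilon_0/B$ in place of $A$ and $\epsilon_0$. By Proposition \ref{p:unit} and Markov's inequality,
\[
\P(V_u>\ell)\leq CAB^n\ell^{-p_0}+B^{-m}\,\E\|X-u\|_k^m.
\]
For $\ell\geq1$, take $B=\ell^{p_0/(m+n)}$. Both terms are then multiples of $\ell^{-p_0m/(m+n)}$, and it remains to integrate against $p\ell^{p-1}d\ell$.
\end{proof}

\section{Critical points}\label{s:crit}
Theorem \ref{t:main} applies to a gradient with $h=0$. For $h\geq1$ and $D\geq2$, the symmetry of the second derivatives rules out (H3$'$). The natural replacement of this hypothesis gives the same value of $\kappa$.

\begin{theorem}\label{t:crit}
Let $k\geq2$, $0\leq h\leq k$ and $m>0$. Let $F\colon T\to\R$ be a random field with $C^{k+1}$ paths and $\E\|\nabla F\|_k^m<\infty$.
Assume that $(\partial^\alpha F(t))_{1\leq|\alpha|\leq h+1}$ has a density bounded uniformly in $t$.
Then the number of critical points of $F$ in $T$ has a finite moment of every order
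\[
0<p<\frac{m}{m+n'}\,(h+1)\left(k-\frac h2\right),\qquad n'=\binom{D+h+1}{h+1}-1.
\]
\end{theorem}
\begin{proof}
The case $h=0$ is contained in Theorem \ref{t:main}. For $h\geq1$, we repeat section \ref{s:fields} with $d=D$, $s=0$ and $n'$ in place of $n$. As before, Proposition \ref{p:unit} reduces to the case $q=h\leq k-1$.
We replace $\J$ by its subspace of gradients $\nabla H$, where $H$ has terms of degree $2,\dots,h+1$ only. Its coordinates are the $\partial^\alpha H(0)$, to which we give order $|\alpha|-1$.
The sets $R_r$ and $\Sigma_e$ are replaced by their intersections with this subspace.
Only two steps used maps that need not be gradients: the proof of \eqref{eq:codim}, and the subtraction of $\gamma$ after \eqref{eq:chain}.

Fix a splitting $(x,y)\in\R^e\times\R^{D-e}$ and a polynomial map $\phi$ with $\phi(0)=0$. To $H$ we associate
\[
a(x)=H(x,\phi(x))=O(|x|^2),\qquad b(x)=\nabla_yH(x,\phi(x))=O(|x|).
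\]
Then
\begin{equation}\label{eq:ab}
\nabla H(x,\phi(x))=\left(\nabla a(x)-\phi'(x)^\top b(x),\ b(x)\right).
\end{equation}
Every polynomial pair with $a=O(|x|^2)$ and $b=O(|x|)$ is obtained in this way from
\[
H_{a,b}(x,y)=a(x)+b(x)\cdot(y-\phi(x)).
\]
Truncating $H$ at degree $i+1$ changes neither $a$ up to degree $i+1$ nor $b$ up to degree $i$.

\emph{Proof of \eqref{eq:codim}.} By \eqref{eq:ab}, the relation $\nabla H(x,\phi(x))=O(|x|^{i+1})$ means that $a$ has no terms of degree $2,\dots,i+1$ and $b$ has no terms of degree $1,\dots,i$.
By the above, these are independent linear conditions on $H$.
The relation involves only the coefficients of $\phi$ of degree $1,\dots,i$, which are exactly as numerous as the conditions on $b$.
So the codimension is at least the number of monomials of degree $2,\dots,i+1$ in $e$ variables. This number is at least $ei$, which is \eqref{eq:codim} for $s=0$.

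\emph{The step after \eqref{eq:chain}.} The Taylor polynomial $P$ is now a gradient, so $\jet P(z_0)=\nabla H$ for some $H$.
The coefficients of $\phi$ and $\gamma$ are bounded by $\lambda_0$.
By \eqref{eq:chain} and \eqref{eq:ab}, the truncations $\tilde a$ and $\tilde b$ of $a$ and $b$, at degrees $h+1$ and $h$, have coefficients bounded in terms of $\lambda_0$.
Let $H_0$ be the truncation of $H_{\tilde a,\tilde b}$ at degree $h+1$.
Then $\nabla H-\nabla H_0\in\Sigma_e$ and $\nabla H_0\in R_{\lambda_1}$, where $\lambda_1$ depends only on $\lambda_0$, $D$ and $k$.
Taking $\lambda\geq\lambda_1$ gives the same contradiction as before.
\end{proof}

\section{Examples}\label{s:examples}
\begin{example}[{\bf Extremal fields}]\label{ex:sharp}
We prove the converse part of Theorem \ref{t:main}. For $D=d=1$, this also shows that Theorem \ref{t:one} is optimal.
Write $t=(x,y)\in\R^{s+1}\times\R^{d-1}$. All the random coefficients below are independent and uniform on $[-\eta,\eta]$, with $\eta$ small. Let
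\[
W(x)=\sin x_1+\sum_{\nu\in\{0,\dots,h\}^{s+1}}\left(a_\nu\cos(\nu\cdot x)+a'_\nu\sin(\nu\cdot x)\right).
\]
For small $\eta$, the sum and its derivatives up to order $k$ are bounded by $1/4$.
The linear map from the coefficients to the $h$-jet of the sum at $x$ is onto.
Indeed, if an operator $\Pi(\partial)$ of order at most $h$ annihilates all these functions at $x$, then $\Pi(\sqrt{-1}\,\nu)=0$ for all $\nu$ in the grid, so $\Pi=0$.
By continuity and periodicity, the $h$-jet of $W$ has a density bounded uniformly in $x$.

For $0<r\leq1$, define $w\colon T\to\R^{d-1}$ and $Y_r\colon T\to\R^d$ by
\begin{align*}
w(t)&=y-(\tfrac12,\dots,\tfrac12)+\sum_{|\alpha|\leq h}c_\alpha t^\alpha\qquad(c_\alpha\in\R^{d-1}),\\
Y_r(t)&=\Big(w(t),\ r^kW(x/r)+\sum_{\beta\neq0,\ |\alpha|+|\beta|\leq h}c_{\alpha\beta}\,x^\alpha w(t)^\beta\Big).
\end{align*}
When $d=1$, this is just $r^kW(x/r)$. Clearly $\|Y_r\|_k\leq C$. We need two more properties.

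\emph{The $h$-jet of $Y_r$ has a density bounded by $Cr^{-\kappa}$.}
The jet of $w$ has a bounded density, because it is a triangular affine function of the $c_\alpha$ with diagonal entries $\alpha!$.
Condition on $w$. The differential of $t\mapsto(x,w(t))$ is close to the identity. Passing to the local coordinates $(x,w)$ therefore transforms jets by a block triangular linear map whose determinant is bounded above and below.
In these coordinates, consider the derivatives $\partial_x^\alpha\partial_w^\beta$ of the last component of $Y_r$.
Those with $\beta\neq0$ are a triangular linear function of the $c_{\alpha\beta}$, with diagonal entries $\alpha!\beta!$, so they have a bounded density.
Given the $c_{\alpha\beta}$, those with $\beta=0$ are a translate of $(r^{k-|\alpha|}\partial^\alpha W(x/r))_{|\alpha|\leq h}$.
Their density is at most $Cr^{-\kappa}$, since $\kappa$ is the sum of $k-|\alpha|$ over these multi-indices.

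\emph{We have $\Hs(Y_r^{-1}(0))\geq1/(\pi r)-2$.}
For each $x\in(0,1)^{s+1}$, the contraction principle gives $y\in(0,1)^{d-1}$ with $w(x,y)=0$.
So the projection of $Y_r^{-1}(0)$ on the $x$ variables contains the zero set of $W(x/r)$ in $(0,1)^{s+1}$.
Between two consecutive extrema of $\sin(x_1/r)$, the function $W(x/r)$ changes sign on each line parallel to the first axis.
The part of its zero set between them therefore has measure at least $1$, and there are at least $1/(\pi r)-2$ such disjoint parts.

Now put $B_j=2^{j\kappa/(m+n)}$. Let $J\geq1$ be an integer valued variable, independent of the coefficients, with $\P(J=j)=cj^{-2}B_j^{-m}$. Define
\[
X=u+B_J\,Y_{2^{-J}}.
\]
Then $\E\|X-u\|_k^m\leq C\sum j^{-2}$. The density of the $h$-jet is at most $C\sum j^{-2}B_j^{-m-n}2^{j\kappa}=C\sum j^{-2}$. So (H1$'$)--(H3$'$) hold. On the other hand,
\[
\P\left(V_u\geq2^j/\pi-2\right)\geq cj^{-2}2^{-jp_*},
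\]
and $\E V_u^p=\infty$ for every $p>p_*$.
\end{example}

\begin{example}[{\bf A local density bound is not enough}]\label{ex:local}
Take $D=d=1$, $h=k$ and $W$ as above. Let $\omega\geq1$ be independent of $W$, with $\E\omega<\infty$ and $\E\omega^2=\infty$.
Put $X(t)=\omega^{1-k}W(\omega t)$ on $[0,1]$. Then (H2) holds with $m=1$.
The $k$-jet has a density, which vanishes near the origin because
\[
\max\left(|X^{(k-1)}(t)|,|X^{(k)}(t)|\right)\geq2^{-1/2}-1/4.
\]
However, $N_0\geq\omega/\pi-2$, so $\E N_0^2=\infty$. Condition \eqref{eq:old} reads $p<(k-1)/2$ here, and it allows $p=2$ for $k\geq6$.
\end{example}

\begin{example}[{\bf Gaussian fields}]
Let $X$ be a Gaussian field with $C^k$ paths on an open subset of $\R^D$, whose $h$-jet is non-degenerate at each point.
On a compact cube, the $C^k$ norm has all its moments by Fernique's theorem, and (H3$'$) holds by continuity of the covariance.
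So the measure of a level set in a compact set has all the moments of order $p<\kappa$.

For $k\geq2$, the moment of order $k$ is already obtained with $h=1$, since then $\kappa\geq2k-1$. The results of \cite{gs,al} require $h=k-1$.
Under their hypotheses, we obtain every order $p<\binom{k+s+1}{s+2}$; see Table \ref{table}.
In the same way, Theorem \ref{t:crit} gives every order $p<k(k+1)/2$ for the critical points of a Gaussian $C^{k+1}$ function with a non-degenerate $k$-jet, where \cite{gs} gives $p\leq k$.
\begin{table}[H]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$k$ & 2 & 3 & 4 & 5\\
\hline
\cite{aadlm}, $d=1$ & 1 & 4 & 8 & 13\\
\cite{gs,al}, any $d$ & 2 & 3 & 4 & 5\\
Theorem \ref{t:main}, $D=d$ & 2 & 5 & 9 & 14\\
Theorem \ref{t:main}, $D=d+1$ & 3 & 9 & 19 & 34\\
\hline
\end{tabular}
\caption{Largest integer moment obtained for a Gaussian $C^k$ field with a non-degenerate $(k-1)$-jet.}\label{table}
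\end{center}
\end{table}
\end{example}

\begin{example}[{\bf Berry's random waves}]
Let $F$ be the centred stationary Gaussian field on $\R^D$ whose spectral measure is uniform on the unit sphere.
It is smooth and solves the Helmholtz equation, so its $2$-jet is degenerate. This model is explicitly left aside in \cite{gs}.
The variable $F(t)$ and the vector $\nabla F(t)$ are non-degenerate, and this is all that the case $h=0$ requires.
Hence the number of critical points of $F$ in a compact set has moments of all orders.
The same holds for the measure of the common zero set of $d\leq D$ independent copies of $F$.
\end{example}

\section{Shot noise random fields}\label{s:shot}
Let $(\tau_i)$ be a homogeneous Poisson process on $\R^D$, and let $\tau_*$ be its point closest to the origin.
Let $(\beta_i)$ be i.i.d.\ vectors in $\R^d$, independent of $(\tau_i)$. For a $C^\infty$ kernel $g\colon\R^D\to\R$, consider the stationary field
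\[
X(t)=\sum_i\beta_i\,g(t-\tau_i).
\]
The case $d=1$ is studied in \cite[Sec.~6]{aadlm}, from which we take the argument for the density.

\begin{corollary}
Assume that $\beta_1$ is integrable and has a bounded density, that $\E|g(-\tau_*)|^{-d}<\infty$, and that
$\int\sup_{t\in T}|\partial^\alpha g(t-\tau)|\,d\tau<\infty$ for every $\alpha$.
Then $V_u$ has moments of all orders, for every $u\in\R^d$ and every $d\leq D$.
\end{corollary}
\begin{proof}
By Campbell's formula, the series converges almost surely in $C^k$ on $T$ and $\E\|X\|_k<\infty$, for every $k$.
Let $b$ be a bound for the density of $\beta_1$.
Given the Poisson points and all the impulses except the one at $\tau_*$, the vector $X(0)$ has a density bounded by $b|g(-\tau_*)|^{-d}$.
Taking expectations and using stationarity, we get (H3$'$) with $h=0$.
Theorem \ref{t:main} with $m=1$ gives the moments of order $p<k/(d+1)$, and $k$ is arbitrary.
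\end{proof}

Since $\P(|\tau_*|>r)=e^{-cr^D}$, the hypotheses on the kernel hold for $g(t)=\exp(-\sqrt{1+|t|^2})$ when $D\geq2$, and for $g(t)=\exp(-|t|^2)$ when $D\geq3$.

\end{document}
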